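\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\let\p\partial
\newcommand{\db}{\bar\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}

\title{Completeness of the Lattice Sine-Gordon Superposition Formula\\ for an NLS-Type System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which solutions of the modified derivative NLS system can be reached by the superposition formula that Demskoi obtained from the lattice sine-Gordon equation. We work in the real form that carries his solitons. On a bounded domain of the $(x,t)$-plane that is the interior of its closure, multi-solitons are dense among all smooth solutions if and only if every slice $t=\mathrm{const}$ of the domain is connected. The B\"acklund parameters can be drawn from a prescribed set, bounded away from the singular value, if and only if a M\"untz-type series diverges. The approximation holds on unbounded domains as well, and from every real-analytic seed.
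\end{abstract}

\section{Introduction}

Volterra-type chains give rise to NLS-type systems when shifts are eliminated between a chain and one of its symmetries \cite{shabyam}. If both flows are symmetries of a quad-equation, the resulting system inherits an auto-B\"acklund transformation with a parameter \cite{dem14}. In \cite{dem21} Demskoi applied this construction to Hirota's lattice sine-Gordon equation \cite{hirota}. He obtained an auto-B\"acklund transformation and a superposition formula for the modified derivative NLS system
\begin{equation}\label{sys}
p_t=-p_{xx}+q_x\big(p_x^2-1\big),\qquad q_t=q_{xx}+p_x\big(q_x^2-1\big),
\end{equation}
which belongs to the list of \cite{msy}, and he computed its two- and three-soliton solutions.

Darboux transformations for the differentiated form of \eqref{sys} were constructed in \cite{kmx}, and for a noncommutative version in \cite{kr}. Closed $N$-fold formulae are known for related equations \cite{atk,nimmo,smn}. All these results produce particular solutions. They leave open how much of the solution space is produced.

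In this paper we answer that question by a Runge-type theorem with sharp conditions on the domain and on the parameters. The linear prototypes are Malgrange's theorem on exponential solutions in convex sets \cite{malgrange} and the Runge theorem for the heat equation \cite{jones,diaz}. In one space variable the latter singles out the domains with connected horizontal slices, and the same condition will appear here. The closest nonlinear results known to us are Marchenko's work on limits of reflectionless potentials \cite{marchenko} and Domrin's theory of local holomorphic solutions of soliton equations \cite{domrin}. Our solutions need not be analytic, no initial or boundary conditions are imposed, and the domain need not be convex.

Several tools are borrowed: B\"acklund transformations as dressing by simple elements \cite{tu}, formal diagonalisation \cite{ds}, the $\db$-method \cite{bc}, normalisation of eigenfunctions at extreme points of the domain \cite{fokas}, and the parameter trick for analyticity \cite{angenent}.

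\subsection{The transformation and its linear problem}

Put $A={\rm e}^p$, $B={\rm e}^q$, $P=p_x$, $Q=q_x$ and
\begin{gather*}
\mu=\frac{\alpha}{\alpha^2-1},\qquad \kappa=\frac{\alpha^2+1}{\alpha^2-1},\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \tau=\begin{pmatrix}0&1\\1&0\end{pmatrix},\\
r_\pm=A^{\pm1}(1\mp Q),\qquad \hat r_\pm=\mp\big(A^{\pm1}q_t+Pr_\pm\big).
\end{gather*}
Note that $\kappa^2=1+4\mu^2$. The \emph{Lax form} of $(p,q)$ is $\omega=U{\rm d}x+V{\rm d}t$, where
\begin{equation}\label{lax}
U=\begin{pmatrix}\frac12\kappa Q&-\mu r_-\\-\mu r_+&-\frac12\kappa Q\end{pmatrix},\qquad
V=-\kappa U+\begin{pmatrix}\frac12(Q+\kappa q_t)&-\mu\hat r_-\\-\mu\hat r_+&-\frac12(Q+\kappa q_t)\end{pmatrix}.
\end{equation}
The Riccati equations of \cite[Section~2]{dem21} are those satisfied by the ratio of the components of a solution of ${\rm d}\psi=\omega\psi$. The transformation with parameter $\alpha_1$ takes such a ratio at $\alpha=\alpha_1$ as the new component $B_1$, and finds $A_1$ from the lattice sine-Gordon equation
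\begin{equation}\label{lsg}
\alpha_1(AB_1-BA_1)+ABA_1B_1=1.
\end{equation}
The superposition formula of \cite{dem21} can be written in the same way for both components:
\begin{equation}\label{bianchi}
w_{12}=w\,\frac{\alpha_1w_2-\alpha_2w_1}{\alpha_1w_1-\alpha_2w_2},\qquad w=A,B.
\end{equation}
For $w=A$ the form printed there results from eliminating $A_1$, $A_2$ by \eqref{lsg}.

The solitons of \cite{dem21} have real parameters and $|A|=|B|=1$. Accordingly, a smooth solution with purely imaginary $p$, $q$ is called \emph{unimodular}. An \emph{$N$-fold superposition} over a unimodular seed is the result of iterating \eqref{bianchi} on elementary solutions $(A_j,B_j)$, $j=1,\dots,N$, with $|B_j|=1$ and distinct parameters $\alpha_j\in(0,\infty)\setminus\{1\}$. Superpositions over the seed $A=B=1$ are called \emph{multi-solitons}. They are smooth on all of $\R^2$ by Proposition~\ref{nfold}.

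\subsection{Statement of the result}

A domain is a connected open set $\Omega\subset\R^2$. System \eqref{sys} is unchanged when constants are added to $p$ and $q$. We call a family of solutions \emph{dense on $\Omega$} if every unimodular solution on $\Omega$ can be approximated in $C^m(K)$, for every $m$ and every compact $K\subset\Omega$, by members of the family with constants added.

Let $\cA\subset(0,\infty)$ be a set whose closure does not contain $1$. Consider the conditions
\begin{itemize}
\item[(S)] for every $t$, the slice $\{x:(x,t)\in\Omega\}$ is an interval or empty;
\item[(M)] $\displaystyle\sum_{\alpha\in\cA}\frac{\alpha}{1+\alpha^2}=\infty$.
\end{itemize}

\begin{Theorem}\label{main}
\begin{itemize}
\item[\rm(a)] If {\rm(S)} and {\rm(M)} hold, then the superpositions with parameters in $\cA$ over any real-analytic unimodular seed on $\Omega$ are dense on $\Omega$.
\item[\rm(b)] If {\rm(M)} fails, they are not dense, whatever the domain and the seed.
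\item[\rm(c)] Let $\Omega$ be bounded and equal to the interior of its closure. If {\rm(S)} fails, then even the family of all unimodular solutions defined on $\R^2$ is not dense on $\Omega$.
\end{itemize}
In particular, on a domain as in {\rm(c)} the multi-solitons with parameters in $\cA$ are dense if and only if {\rm(S)} and {\rm(M)} hold.
\end{Theorem}

Section~\ref{s2} collects the algebraic facts, which are of a known type. Part (a) is proved in Section~\ref{s3}, and parts (b) and (c) in Section~\ref{s4}.

\section{Superposition of $N$ elementary solutions}\label{s2}

A matrix function $Y(\alpha)$ is \emph{twisted} if $Y(-\alpha)=\sigma Y(\alpha)\sigma$, and \emph{real} if $Y(\bar\alpha)=\tau\overline{Y(\alpha)}\tau$. A vector is real if $\psi=\tau\bar\psi$. In a basis of real vectors these notions of reality become the usual ones. The Lax form is twisted, and it is real for unimodular solutions. We write \eqref{sys} as $\cF(p,q)=0$, where
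\[
\cF_1=p_t+p_{xx}-Q\big(P^2-1\big),\qquad \cF_2=q_t-q_{xx}-P\big(Q^2-1\big).
\]

\begin{Lemma}\label{char}
Let $p$, $q$ be smooth. Let $\omega=U{\rm d}x+V{\rm d}t$ be traceless, twisted and rational in $\alpha$, with poles only at $\pm1$. Suppose that
\begin{itemize}
\item[\rm(i)] $\omega|_{\alpha=\infty}=-\omega|_{\alpha=0}=\frac12\sigma\,{\rm d}q$;
\item[\rm(ii)] $U$ and $V+\kappa U$ have at most simple poles, and $R=(U/\mu)|_{\alpha=1}$ has the eigenvector $(1,A)^T$ with eigenvalue $-1$;
\item[\rm(iii)] $\det V+\kappa^2\mu^2$ has at most double poles.
\end{itemize}
Then $\omega$ is flat if and only if $(p,q)$ solves \eqref{sys} and $\omega$ is its Lax form. Every Lax form satisfies {\rm(i)--(iii)}.
\end{Lemma}

\begin{proof}
Conditions (i) and (ii) say that $\omega$ has the form \eqref{lax}, with $r_\pm$ as before and $\hat r_\pm$ arbitrary. Since $r_+r_-=1-Q^2$, near the poles we have
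\[
-\det V=\kappa^2\mu^2-\kappa\mu^2\big(2Qq_t+\hat r_+r_-+r_+\hat r_-\big)+O\big(\mu^2\big).
\]
The functions $r_\pm$ have no common zero. Hence (iii) says that $\hat r_\pm=\mp\big(A^{\pm1}q_t+\hat Pr_\pm\big)$ for some function $\hat P$.

The $(1,1)$ entry of $U_t-V_x+[U,V]$ is $\mu^2(2Q_x+\hat r_+r_--r_+\hat r_-)$. It vanishes exactly when $q_t=Q_x+\hat P(Q^2-1)$. The $(2,1)$ and $(1,2)$ entries are, with the upper and lower sign respectively,
\[
-\mu\big(\p_tr_\pm-\p_x\hat r_\pm\pm Qr_\pm\big)-\mu\kappa\big(\p_xr_\pm\pm q_tr_\pm\mp Q\hat r_\pm\big).
\]
Given the equation for $q_t$, the second bracket equals $\pm\big(P-\hat P\big)r_\pm$. If also $\hat P=P$, the first bracket equals $\pm\cF_1r_\pm$. This proves the lemma.
\end{proof}

The calculation also shows that the Lax form of any pair with $\cF_2=0$ satisfies
\begin{equation}\label{curv}
U_t-V_x+[U,V]=\mu\cF_1\begin{pmatrix}0&r_-\\-r_+&0\end{pmatrix}.
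\end{equation}

Let $\psi_1\propto(B_1,1)^T$ solve the linear problem at $\alpha_1$, and put
\begin{equation}\label{M}
M_1(\alpha)=\begin{pmatrix}\alpha_1B&-\alpha BB_1\\-\alpha&\alpha_1B_1\end{pmatrix},\qquad \det M_1=BB_1\big(\alpha_1^2-\alpha^2\big).
\end{equation}
Then $M_1(\alpha_1)\psi_1=0$, and equation \eqref{lsg} reads $(1,A_1)^T\propto M_1(1)(1,A)^T$.

The form $\tilde\omega=({\rm d}M_1+M_1\omega)M_1^{-1}-\frac12{\rm d}\ln(BB_1)$ is flat, traceless and twisted. It has no poles at $\pm\alpha_1$, because $({\rm d}M_1+M_1\omega)\psi_1={\rm d}(M_1\psi_1)=0$ at $\alpha_1$. Evaluation at $0$ and $\infty$ gives (i) with $\ln B_1$ in place of $q$. Since $M_1(1)$ is invertible, (ii) and (iii) persist with $A_1$ in place of $A$. By Lemma~\ref{char}, $(A_1,B_1)$ is a solution and $\tilde\omega$ is its Lax form. So $M_1$ carries solutions of the old linear problem to solutions of the new one, up to a scalar factor. On ratios of components it acts by \eqref{bianchi}.

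The $N$-fold superposition $\big(A^{(N)},B^{(N)}\big)$ is therefore obtained as follows. Take solutions $\psi_j\propto(B_j,1)^T$ of the linear problem of the seed $\big(A^{(0)},B^{(0)}\big)=(A,B)$ at $\alpha_j$, and set
\[
\big(B^{(j)},1\big)^T\propto M_{j-1}(\alpha_j)\cdots M_1(\alpha_j)\psi_j,\qquad \big(1,A^{(j)}\big)^T\propto M_j(1)\big(1,A^{(j-1)}\big)^T.
\]
Here $M_j$ is the matrix \eqref{M} built from $\alpha_j$, $B^{(j-1)}$, $B^{(j)}$. If $\psi_j$ is real at one point, it is real everywhere, and then $|B_j|=1$.

\begin{Proposition}\label{nfold}
Every $N$-fold superposition is a smooth unimodular solution wherever the seed and the $\psi_j$ are defined. For $w=A,B$,
\begin{equation}\label{det}
w^{(N)}=w^{e}\,\frac{\det\big(w_j,\ \alpha_j,\ \alpha_j^2w_j,\ \alpha_j^3,\ \dots\big)_{j=1}^N}{\det\big(1,\ \alpha_jw_j,\ \alpha_j^2,\ \alpha_j^3w_j,\ \dots\big)_{j=1}^N},
\end{equation}
where $e=1$ for even $N$ and $e=0$ for odd $N$.

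Let $N$ be even, and let $D=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be a twisted polynomial in $\alpha$ of degree at most $N$, with $\det D\not\equiv0$ and $D(\alpha_j)\psi_j=0$ for all $j$. Write $a_k$, $d_k$ for the coefficients of $\alpha^k$ in $a$, $d$. Then
\begin{equation}\label{read}
\bigg(\frac{B^{(N)}}{B}\bigg)^2=\frac{a_Nd_0}{d_Na_0},\qquad A^{(N)}B^{(N)}=B\,\frac{a_N}{d_N}\,\frac{c(1)+Ad(1)}{a(1)+Ab(1)}.
\end{equation}
\end{Proposition}

\begin{proof}
For real $\alpha\neq\pm\alpha_j$, the M\"obius map given by $M_j(\alpha)$ preserves the unit circle. By induction, every step is nonsingular and unimodular.

Put $M=M_N\cdots M_1$. Its determinant has simple zeros at $\pm\alpha_j$, its leading coefficient is invertible, and $M(\alpha_j)\psi_j=0$. Let $D$ be any twisted polynomial of degree at most $N$ with $D(\alpha_j)\psi_j=0$. Then $DM^{-1}$ has no poles and is bounded at infinity. It is therefore independent of $\alpha$ and, being twisted, diagonal.

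For even $N$, direct multiplication shows that $M$ has $a_N/d_N=d_0/a_0=B^{(N)}/B$. Also $M(1)(1,A)^T\propto\big(1,A^{(N)}\big)^T$. So \eqref{read} holds for $M$, and it is invariant under invertible diagonal factors on the left.

For any $N$, let $h_k$ be the coefficient of $\alpha^k$ in the first row of $M$. Multiplication gives $B^{(N)}=(-1)^NB^e\alpha_1\cdots\alpha_Nh_N/h_0$. The $N$ equations $h_0B_j+h_1\alpha_j+h_2\alpha_j^2B_j+\dots=0$ determine $h_0,\dots,h_N$ up to a factor, as just shown. Cramer's rule now gives \eqref{det} for $B$. This is an identity for the iterates of \eqref{bianchi}, so it holds for $A$ too.
\end{proof}

\section{Approximation by superpositions}\label{s3}

By a \emph{band} we mean a set
\[
\Sigma=\{(x,t):\ t_1\le t\le t_2,\ \xi_0(t)\le x\le\xi_1(t)\}
\]
with polynomials $\xi_0$, $\xi_1$ such that $\xi_0<\xi_1$ on $[t_1,t_2]$. The coordinate $y=(x-\xi_0)/(\xi_1-\xi_0)$ turns it into a rectangle.

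If (S) holds, every compact $K\subset\Omega$ lies in the interior of a band contained in $\Omega$. Indeed, near each value of $t$ suitable constants $\xi_0$, $\xi_1$ exist. The requirements on them are convex, so a partition of unity and Weierstrass' theorem give polynomials. In particular, $\Omega$ is simply connected.

The proof of (a) has three ingredients. We first replace the given solution by an analytic one. We then link it to the seed by a gauge transformation that is almost holomorphic near $\alpha=1$. Finally we replace that transformation by a product of elementary matrices.

\subsection{Analytic solutions are dense}

Let $\cX$ and $\cY$ be the real Banach spaces of purely imaginary pairs in $W^{2,1}_4(\Sigma)$ and $L^4(\Sigma)$. The map $u\mapsto u_x$ is compact from $\cX$ to $C(\Sigma)^2$, so $\cF\colon\cX\to\cY$ is a continuous polynomial map.

Let $\cX_0\subset\cX$ consist of the pairs $(p,q)$ that vanish on the lateral sides of $\Sigma$ and have $p|_{t=t_2}=q|_{t=t_1}=0$. The operator $\big(\p_t+\p_x^2,\ \p_t-\p_x^2\big)$ is an isomorphism $\cX_0\to\cY$, by the $L^p$ theory of the first boundary value problem in the coordinates $(y,t)$ \cite[Chapter~IV, Theorem~9.1]{lsu}. Hence $\cF'(u)\colon\cX_0\to\cY$ is Fredholm for every $u\in\cX$.

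Interior parabolic estimates apply to each equation separately, with time reversed for the first. They show that solutions in $\cX$ are smooth inside $\Sigma$, and that convergence of solutions in $\cX$ implies local $C^\infty$ convergence there.

\begin{Lemma}\label{onto}
If $u\in\cX$ is smooth near $\Sigma$, then $\cF'(u)\colon\cX\to\cY$ is onto.
\end{Lemma}

\begin{proof}
The range has finite codimension and is closed. Let $z=(z_1,z_2)\in L^{4/3}$ annihilate it, and extend $z$ by zero. Then $z$ is a compactly supported solution of the adjoint system
\[
\big(\p_x^2\mp\p_t\big)z_i=\p_x(c_{i1}z_1+c_{i2}z_2),\qquad i=1,2,
\]
with smooth coefficients. It is smooth by parabolic regularity.

We use a Carleman inequality of Tr\`eves' type. Let $\|\cdot\|_\lambda$ be the $L^2$ norm with weight ${\rm e}^{\lambda x^2}$, where $\lambda>0$. For $c\in\C$, the operator $L=\p_x-\lambda x-c$ satisfies $[L^*,L]=2\lambda$. Therefore $\|(\p_x-c)f\|_\lambda^2\ge2\lambda\|f\|_\lambda^2$ for $f\in C_0^\infty(\R)$. A Fourier transform in $t$ turns $\p_x^2\mp\p_t$ into $(\p_x-c)(\p_x+c)$, and $2\p_x$ is the sum of the two factors. It follows that
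\[
\lambda\|\p_xz_i\|_\lambda^2+2\lambda^2\|z_i\|_\lambda^2\le\big\|\big(\p_x^2\mp\p_t\big)z_i\big\|_\lambda^2\le C\big(\|z_x\|_\lambda^2+\|z\|_\lambda^2\big),
\]
with $C$ independent of $\lambda$. Summing over $i$ and taking $\lambda$ large gives $z=0$.
\end{proof}

\begin{Lemma}\label{analytic}
A unimodular solution $u$ defined near $\Sigma$ is a limit in $\cX$ of solutions that are real-analytic inside $\Sigma$.
\end{Lemma}

\begin{proof}
Polynomials are dense in $\cX$. By Lemma~\ref{onto}, there is a finite-dimensional space $\cX_1$ of polynomial pairs such that $\cF'(u)$ maps $\cX_0+\cX_1$ onto $\cY$. Its kernel there is finite-dimensional, so $\cF'(u)$ maps some closed subspace $\mathcal Z\subset\cX_0+\cX_1$ isomorphically onto $\cY$.

By the implicit function theorem, each polynomial pair close to $u$ can be corrected to a solution by a small element of $\mathcal Z$. Thus $u$ is a limit of solutions $\pi+w$ with $\pi$ polynomial and $w\in\cX_0$. We show that such a $w$ is analytic inside $\Sigma$.

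For small $h\in\R^2$ consider the diffeomorphism of the rectangle
\[
\phi_h(y,t)=\big(y+h_1y(1-y),\ t+h_2(t-t_1)(t_2-t)\big).
\]
The function $w_h=w\circ\phi_h\in\cX_0$ depends continuously on $h$. It satisfies $\cF_h(w_h)=0$, where $\cF_h(v)=\cF\big(\pi+v\circ\phi_h^{-1}\big)\circ\phi_h$. By the chain rule, $\cF_h$ is a polynomial differential operator whose coefficients are analytic in $(h,y,t)$ on the closed rectangle. So $(h,v)\mapsto\cF_h(v)$ is analytic.

Its $v$-derivative $L$ at $(0,w)$ is Fredholm. Choose a map $\ell\colon\cX_0\to\R^n$, given by integration against $n$ polynomial pairs, that is injective on $\ker L$. A change of variables shows that $\ell(w_h)$ is analytic in $h$. The operator $(L,\ell)$ has a bounded left inverse $\Lambda$. The analytic implicit function theorem applies to the equation
\[
\Lambda\big(\cF_h(v),\ \ell(v)-\ell(w_h)\big)=0
\]
and shows that its unique solution near $w$, namely $v=w_h$, is analytic in $h$. Hence $w(\phi_h(y,t))$ is analytic in $h$ for fixed $(y,t)$. At an interior point, $h\mapsto\phi_h(y,t)$ is an invertible affine map, and the claim follows.
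\end{proof}

\subsection{Almost holomorphic eigenfunctions}

Put $\theta=\mu x+\nu t$, where $\nu=-\kappa\mu$. As $\alpha\to1$, the coefficient $\mu$ has order $|\alpha-1|^{-1}$ and $\nu$ has order $|\alpha-1|^{-2}$. The symbol $\db$ denotes $\p/\p\bar\alpha$. Estimates in this subsection and in Section~\ref{proofa} refer to the norm of $C^m(\Sigma)$, with $m$ fixed.

\begin{Lemma}\label{wkb}
Let $(p,q)$ be a unimodular solution that is real-analytic near a band $\Sigma$. For $\alpha$ in a punctured neighbourhood of $1$ there is a smooth matrix $F(x,t;\alpha)$ on $\Sigma$ such that
\[
{\rm d}F=\omega F-F\sigma\,{\rm d}\theta,\qquad F=F_1+O(\alpha-1),\qquad \db F=O(1),\qquad F(\bar\alpha)=\tau\overline{F(\alpha)}.
\]
Here $F_1(x,t)$ is invertible and its second column is proportional to $(1,A)^T$.
\end{Lemma}

\begin{proof}
Let $\mathcal D\subset\C$ be the closed $\delta$-neighbourhood of $[t_1,t_2]$. For small $\delta$, the solution is holomorphic near the set $\Sigma^c$ parametrised by $(y,t)\in[0,1]\times\mathcal D$. This parameter set is convex.

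\emph{Formal solution.} We have $RG_0=G_0\sigma$, where
\begin{equation}\label{G0}
G_0=\begin{pmatrix}1+Q&1\\-r_+&A\end{pmatrix},\qquad \det G_0=2A.
\end{equation}
Since $\operatorname{ad}\sigma$ is invertible on off-diagonal matrices, the usual recursion \cite{ds} gives a gauge transformation $G_0(I+O(\alpha-1))$, a formal power series in $\alpha-1$, that takes $U$ to a diagonal series $\hat U=\mu\sigma+O(1)$.

The off-diagonal part $Y$ of the transformed matrix $\hat V$ satisfies $Y_x=\big[\hat U,Y\big]$. Its lowest coefficient then commutes with $\sigma$, so $Y=0$. The leading term of $\hat V$ is $\nu\sigma$ and its trace is $O(1)$, so Lemma~\ref{char}(iii) gives $\hat V=\nu\sigma+O(1)$. The remainder $\hat U{\rm d}x+\hat V{\rm d}t-\sigma{\rm d}\theta$ is closed, diagonal and without poles, and a diagonal gauge transformation removes it.

Let $n=2m+1$. Truncating the resulting series, we get a polynomial $G$ in $\alpha-1$ with
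\[
G^{-1}(\omega G-{\rm d}G)=\sigma\,{\rm d}\theta+\varrho,\qquad \varrho=O\big((\alpha-1)^n\big)
\]
on $\Sigma^c$, together with all derivatives. Working in a real basis, we can take the coefficients of $G$ to have real columns on $\Sigma$. Put $F_1=G|_{\alpha=1}$.

\emph{Exact solutions in sectors.} We look for $F=GH$, where ${\rm d}H=[\sigma,H]\,{\rm d}\theta+\varrho H$. The first column $h$ of $H$ must satisfy the compatible system
\begin{equation}\label{hcol}
{\rm d}h=\operatorname{diag}(0,-2)\,h\,{\rm d}\theta+\varrho h.
\end{equation}
Cover a small punctured disc about $1$ by finitely many narrow sectors, in each of which $\arg\nu$ stays close to a constant $\vartheta$. Let $t_*\in[t_1,t_2]$ minimise $\operatorname{Re}\big({\rm e}^{{\rm i}\vartheta}t\big)$, and put $t_b=t_*-\delta{\rm e}^{-{\rm i}\vartheta}\in\mathcal D$. If the sector is narrow enough, then $\operatorname{Re}\nu(t-t_b)\ge\delta|\nu|/2$ for all $t\in[t_1,t_2]$.

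Consider the straight segment in the coordinates $(y,t)$ from $(0,t_b)$ to any point of $\Sigma$, parametrised by $[0,1]$. Along it the derivative of $\operatorname{Re}\theta$ is at least $\delta|\nu|/2-C|\mu|$, which is positive for $\alpha$ near $1$.

Let $h$ be the solution of \eqref{hcol} equal to $e_1=(1,0)^T$ at $(0,t_b)$. Along these segments the propagator of the first term of \eqref{hcol} has norm at most $1$. Gronwall's inequality gives $h-e_1=O(|\alpha-1|^n)$ uniformly on $\Sigma$. By \eqref{hcol}, each derivative of $h-e_1$ costs a factor $|\alpha-1|^{-2}$. So $h-e_1=O(\alpha-1)$ in $C^m(\Sigma)$.

The second column is obtained in the same way, from a base point where the inequalities are reversed. In the $i$-th sector we obtain a solution $H_i=I+O(\alpha-1)$ that is holomorphic in $\alpha$.

\emph{Patching.} Take a partition of unity $\chi_i(\arg(\alpha-1))$ subordinate to the sectors, and put $H=\sum\chi_iH_i$. This solves the same linear system, and $\db H=\sum\big(\db\chi_i\big)(H_i-I)=O(1)$. The matrix $GH$ has all the required properties except the last one. Averaging it with $\tau\overline{(GH)(\bar\alpha)}$ supplies that one too.
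\end{proof}

We shall remove the $\db$-derivative by the following standard device.

\begin{Lemma}\label{dbar}
Let $W(x,t;\alpha)$ be given for $|\alpha-1|<\varepsilon<\frac12$, with $\|W\|\le w$. If $\varepsilon w$ is small, there is a twisted matrix $Z$, continuous on the Riemann sphere, such that
\[
\db Z=ZW\ \text{ for }|\alpha-1|<\varepsilon,\qquad Z(\infty)=I,\qquad \|Z-I\|\le C\varepsilon w.
\]
It is holomorphic away from the support of $W$ and its image under $\alpha\mapsto-\alpha$. It is real if $W$ is real.
\end{Lemma}

\begin{proof}
Extend $W$ to the opposite disc by $W(-\alpha)=-\sigma W(\alpha)\sigma$, and by zero elsewhere. The equation
\[
Z(\alpha)=I+\frac1\pi\iint\frac{Z(\beta)W(\beta)}{\alpha-\beta}\,{\rm d}^2\beta
\]
is solved by iteration, since the integral operator has norm $O(\varepsilon w)$ on bounded functions. The symmetries follow from uniqueness.
\end{proof}

\subsection{Products of elementary matrices}

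Let $\mathcal J$ be the set of matrices $\left(\begin{smallmatrix}0&b\\ \bar b&0\end{smallmatrix}\right)$ with $|b|=1$. They satisfy $J^2=I$ and $\det(\alpha_j+\alpha J)=\alpha_j^2-\alpha^2$. For a closed disc $\Delta$ centred at $1$, let $\cG$ be the group of real functions $\Delta\to SL_2(\C)$ that are continuous on $\Delta$ and holomorphic inside.

\begin{Lemma}\label{prod}
Suppose that {\rm(M)} holds and that $\Delta$ is small enough. Then every $g\in\cG$ is a uniform limit of functions $\lambda\Pi$, where $\lambda$ is a scalar function continuous on $\Delta$ and holomorphic inside, and
\begin{equation}\label{Pi}
\Pi=(\alpha_N+\alpha J_N)\cdots(\alpha_1+\alpha J_1)
\end{equation}
with $N$ even, $J_j\in\mathcal J$ and distinct $\alpha_j\in\cA$.
\end{Lemma}

\begin{proof}
Let $\mathcal H$ be the set of $g\in\cG$ that can be approximated in this way while avoiding any given finite subset of $\cA$. It is a closed semigroup. By (M), at least one of three cases occurs.
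\begin{enumerate}
\item The set $\cA$ has an accumulation point $\gamma\in(0,\infty)$, necessarily different from $1$. Then $\mathcal H$ contains all $(\gamma+\alpha J)(\gamma+\alpha J')/\big(\gamma^2-\alpha^2\big)$. Put $\zeta=\alpha/\big(\gamma^2-\alpha^2\big)$.
\item The set $\cA$ contains a sequence $\alpha_j\to\infty$ with $\sum1/\alpha_j=\infty$. Take an even number of far-out terms with $\sum1/\alpha_j$ close to a given $s>0$. Then $\prod(1+\alpha J/\alpha_j)$ is close to ${\rm e}^{s\alpha J}$. Replacing $J$ by $-J$ covers $s<0$. Put $\zeta=\alpha$.
\item The set $\cA$ contains a sequence $\alpha_j\to0$ with $\sum\alpha_j=\infty$. Since $\alpha_j+\alpha J=\alpha J(1+\alpha_jJ/\alpha)$, the same argument gives ${\rm e}^{sJ/\alpha}\in\mathcal H$ for all real $s$. Put $\zeta=1/\alpha$.
\end{enumerate}
In each case the elements listed form a set closed under inversion, so they generate a closed group $\mathcal H'\subset\mathcal H$. Let $\mathfrak h$ be the set of $Y$ with ${\rm e}^{sY}\in\mathcal H'$ for all real $s$. By the Trotter product and commutator formulae, $\mathfrak h$ is a closed real Lie algebra, and it contains the tangent vector at $I$ of every smooth curve in $\mathcal H'$.

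Write $\mathfrak k={\rm i}\R\sigma$, and let $\mathfrak p$ be the real span of $\mathcal J$. We claim that $\zeta\mathfrak p\subset\mathfrak h$. This is clear in cases 2 and 3. In case 1, the curve
\[
(\gamma-\alpha J)\big(\gamma+\alpha{\rm e}^{{\rm i}s\sigma}J{\rm e}^{-{\rm i}s\sigma}\big)/\big(\gamma^2-\alpha^2\big)
\]
has the tangent vector $2{\rm i}\zeta(\gamma\sigma J+\alpha\sigma)$ at $s=0$. Subtracting the same vector for $-J$ proves the claim.

Since $[\mathfrak p,\mathfrak p]=\mathfrak k$ and $[\mathfrak k,\mathfrak p]=\mathfrak p$, the algebra $\mathfrak h$ contains $\zeta^{2j+1}\mathfrak p$ and $\zeta^{2j+2}\mathfrak k$ for all $j\ge0$. In every case $\zeta(1)\zeta'(1)\neq0$, so $\zeta^2$ is a nonvanishing coordinate near a small $\Delta$. By Runge's theorem, real polynomials in $\zeta^2$ are dense among the scalar functions in the disc algebra that are real on the real axis. Hence $\mathfrak h$ is the whole Lie algebra of $\cG$.

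Finally, $\cG$ is connected: the path $g(1+s(\alpha-1))$, $0\le s\le1$, joins $g$ to the connected group $SU(1,1)$. Therefore $\mathcal H'=\cG$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}(a)}\label{proofa}

Choose two bands in $\Omega$, one in the interior of the other, with $K$ in the smaller band $\Sigma$. By Lemma~\ref{analytic}, applied to the larger band, we may assume that the solution $(p,q)$ to be approximated is real-analytic near $\Sigma$.

Objects attached to the seed carry a superscript $\circ$. Fix a base point in $\Sigma$, and mark values there by an asterisk. Let $E$ and $E^\circ$ be the fundamental matrices of the two linear problems that equal $I$ at the base point. They are twisted and real, and they are holomorphic on the sphere minus $\{\pm1\}$. By Lemma~\ref{char}(i),
\begin{equation}\label{Eends}
E(\infty)=E(0)^{-1}={\rm e}^{(q-q_*)\sigma/2},
\end{equation}
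and likewise for $E^\circ$.

\emph{First correction.} Apply Lemma~\ref{wkb} to both solutions and put $\Phi=F(F^\circ)^{-1}$. Then ${\rm d}\Phi=\omega\Phi-\Phi\omega^\circ$, so
\[
\Phi=E\,\Phi_*\,(E^\circ)^{-1}.
\]
The matrix $\Phi$ is real, it is continuous and invertible near $\alpha=1$, and $\db\Phi$ is bounded. Its value $\Phi(1)$ maps $(1,A^\circ)^T$ to a nonzero multiple of $(1,A)^T$. Changing the sign of a column of $F$ if necessary, we may assume $\det\Phi(1)>0$.

Fix a small $\varepsilon$, so that in particular the disc $|\alpha-1|\le\varepsilon$ misses $\cA$. Apply Lemma~\ref{dbar} with $W=-\big(\db\Phi\big)\Phi^{-1}$. We obtain a real $Z=I+O(\varepsilon)$ such that $Z\Phi$ is holomorphic for $|\alpha-1|<\varepsilon$; the singularity at $1$ is removable. Put
\[
g=Z_*\Phi_*,\qquad \tilde E=ZEZ_*^{-1}.
\]
In the punctured disc we have
\begin{equation}\label{key}
Z\Phi=\tilde E\,g\,(E^\circ)^{-1}.
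\end{equation}
So $\tilde E$ is holomorphic there. It is also twisted, continuous, and holomorphic outside the two discs. Hence it is holomorphic on the sphere minus $\{\pm1\}$.

\emph{Second correction.} Let $\Delta$ be the disc $|\alpha-1|\le\varepsilon/2$. The matrix $g$ is real and $\det g(1)>0$, so $g/\sqrt{\det g}\in\cG$. By Lemma~\ref{prod}, we can choose a scalar $\lambda$ and a product \eqref{Pi} with $\lambda\Pi g^{-1}$ as close to $I$ on $\Delta$ as we like.

Let $\chi$ be a smooth function that equals $0$ for $|\alpha-1|\le\varepsilon/4$ and $1$ for $|\alpha-1|\ge\varepsilon/3$. On $\Delta$ put
\[
\Gamma=I+\chi\,\tilde E\big(\lambda\Pi g^{-1}-I\big)\tilde E^{-1}.
\]
Since $\varepsilon$ is now fixed, $\Gamma-I$ and $\db\Gamma$ are as small as we like. Apply Lemma~\ref{dbar} on $\Delta$ with $W=-\big(\db\Gamma\big)\Gamma^{-1}$. We obtain $Z'=I+O(\varepsilon)$, holomorphic where both $|\alpha-1|$ and $|\alpha+1|$ exceed $\varepsilon/3$, such that $Z'\Gamma$ is holomorphic inside $\Delta$. Define
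\begin{equation}\label{Ddef}
D=\begin{cases}
\lambda^{-1}Z'\Gamma Z\Phi,&|\alpha-1|<\varepsilon/2,\\[1mm]
Z'\tilde E\,\Pi\,(E^\circ)^{-1},&|\alpha-1|>\varepsilon/3\ \text{ and }\ |\alpha+1|>\varepsilon/3,
\end{cases}
\end{equation}
and extend $D$ to $-\Delta$ by twisting. The two expressions agree on their overlap by \eqref{key}. Thus $D$ is entire and $O\big(\alpha^N\big)$ at infinity. It is a twisted polynomial of degree $N$ with $\det D\not\equiv0$.

\emph{Identification.} The matrix $\Pi(\alpha_j)$ is real and singular, so its kernel contains a real vector $c_j\neq0$. The functions $\psi_j=E^\circ(\alpha_j)c_j$ are real solutions of the linear problem of the seed on all of $\Omega$. By \eqref{Ddef}, $D(\alpha_j)\psi_j=0$. They define an $N$-fold superposition with parameters in $\cA$, and \eqref{read} applies to it.

At $\alpha=0$ and $\alpha=\infty$, the matrices $Z$, $Z'$ and $Z_*$ are diagonal and equal to $I+O(\varepsilon)$. The constant and leading coefficients of $\Pi$ are diagonal, invertible and independent of $(x,t)$. So \eqref{Eends} and \eqref{Ddef} give
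\[
\frac{a_N}{d_N}=C_1\frac{B}{B^\circ},\qquad \frac{d_0}{a_0}=C_2\frac{B}{B^\circ}\,(1+O(\varepsilon))
\]
with nonzero constants $C_1$, $C_2$. Moreover, $D(1)$ is a scalar multiple of $(I+O(\varepsilon))\Phi(1)$, whence
\[
\frac{c(1)+A^\circ d(1)}{a(1)+A^\circ b(1)}=A\,(1+O(\varepsilon)).
\]
Formulae \eqref{read} now become
\[
\big(B^{(N)}\big)^2=C_1C_2\,B^2\,(1+O(\varepsilon)),\qquad A^{(N)}B^{(N)}=C_1\,AB\,(1+O(\varepsilon)).
\]
Thus $p^{(N)}-p$ and $q^{(N)}-q$ differ from constants by $O(\varepsilon)$ in $C^m(\Sigma)$. The implied constants do not depend on $\varepsilon$, and part (a) follows.\qed

\section{Obstructions to approximation}\label{s4}

\subsection{The parameters: proof of Theorem~\ref{main}(b)}

The $x$-part of the transformation reads $\p_x\ln B_1=\kappa Q+\mu(r_+B_1-r_-/B_1)$. For unimodular solutions, $|r_\pm|=\big(1+|Q|^2\big)^{1/2}$. Put $\eta(\alpha)=\operatorname{artanh}\big(2\alpha/\big(1+\alpha^2\big)\big)$, so that $|\kappa|=\cosh\eta$ and $2|\mu|=\sinh\eta$. Then $|\p_x\ln B_1|\le\sinh(\operatorname{arsinh}|Q|+\eta)$, and by induction
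\[
\operatorname{arsinh}\big|q^{(N)}_x\big|\le\operatorname{arsinh}|q_x|+\eta(\alpha_1)+\dots+\eta(\alpha_N).
\]
If (M) fails, then $\sum_{\alpha\in\cA}\eta(\alpha)<\infty$. At a given point, $q_x^{(N)}$ is then bounded uniformly over all superpositions. The solution $p=-{\rm i}ct$, $q={\rm i}cx$ with $c$ large cannot be approximated.\qed

\subsection{The domain: proof of Theorem~\ref{main}(c)}

Some horizontal segment with ends in $\Omega$ contains a point outside $\Omega$. Since $\Omega$ is the interior of its closure, we can move the segment slightly so that it contains a point outside $\overline\Omega$. Let its ends be $X_\pm=(x_\pm,t_0)\in\Omega$, and join $X_-$ to $X_+$ by a smooth path $\gamma$ in $\Omega$.

For a solution defined near $\gamma$, let $T$ be the transport matrix of its linear problem along $\gamma$. Near $\alpha=1$ we use the coordinate $k=\sqrt{\kappa\mu}$, in which $T$ is holomorphic for $|k|\ge k_0$. The idea is that $T$ has exponential type in $k$ for every limit of global solutions, although in general it has order two.

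\emph{Step 1: a bound that survives limits.} Let $\mathcal L$ be the union of the circle $|k|=k_0$ and the four rays $\operatorname{Re}k^2=0$, $|k|\ge k_0$. After the gauge transformation \eqref{G0}, the Lax form is $-k^2\sigma\,{\rm d}t+O(|k|)$. On the rays the leading term is anti-Hermitian. Hence
\begin{equation}\label{rays}
\|T(k)\|\le C{\rm e}^{C|k|},\qquad k\in\mathcal L,
\end{equation}
where $C$ depends only on $\gamma$ and on a bound for the $C^2$ norm of the solution along $\gamma$. The same estimate holds for every subarc of $\gamma$.

If the solution is defined on $\R^2$, then $T$ is also the transport along the horizontal segment. Since $U=O(|k|)$, it has exponential type. The set $\mathcal L$ bounds four sectors of opening $\pi/2$. The Phragm\'en--Lindel\"of principle in these sectors extends \eqref{rays} to all $|k|\ge k_0$, with a new constant that depends only on $C$. Therefore $T$ has exponential type for every limit of global solutions.

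\emph{Step 2: a family of solutions on $\Omega$.} Close $\gamma$ up by the segment. Take a small disc, centred on the segment and disjoint from $\overline\Omega$. The winding numbers of the closed curve about the upper and lower open halves of the disc differ by one. So on one half the winding number is some $n\neq0$. Let $f\ge0$, $f\not\equiv0$, be smooth with compact support in that half.

Take a rectangle whose interior contains $\overline\Omega$, the segment and the disc. By Lemma~\ref{onto} with $u=0$ and the implicit function theorem, there is a smooth curve $u_\delta\in\cX$ with
\[
u_0=0,\qquad \cF(u_\delta)=({\rm i}\delta f,0)
\]
for small real $\delta$. By interior regularity, $u_\delta$ is smooth in $(\delta,x,t)$ inside the rectangle. Its restriction to $\Omega$ is a unimodular solution. Let $\omega_\delta$ be its Lax form and $T_\delta$ its transport matrix.

Suppose that every $u_\delta|_\Omega$ is a limit of global solutions. By Step~1, each $T_\delta$ has exponential type. Variation of constants and \eqref{rays} give $\|T_\delta-T_0\|\le C|\delta|{\rm e}^{C|k|}$ on $\mathcal L$, with $C$ independent of $\delta$. Apply the Phragm\'en--Lindel\"of principle to $(T_\delta-T_0)/\delta$ and let $\delta\to0$. We find that $\dot T=\p_\delta T_\delta|_{\delta=0}$ has exponential type.

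\emph{Step 3: computing $\dot T$.} At $\delta=0$, the fundamental matrix normalised at $X_-$ is $E={\rm e}^{-\theta\tau}$, where now $\theta=\mu(x-x_-)-k^2(t-t_0)$. With $\dot\omega=\p_\delta\omega_\delta|_{\delta=0}$ we have
\[
\dot T=E(X_+)\int_\gamma E^{-1}\dot\omega E.
\]
The matrices $E(X_+)^{\pm1}$ have exponential type, and so does the integral of $E^{-1}\dot\omega E$ along the horizontal segment. Hence the integral over the closed curve has exponential type too.

By \eqref{curv}, the $\delta$-derivative of the curvature at $\delta=0$ is ${\rm i}\mu f\sigma\tau$. Stokes' theorem gives
\[
\oint E^{-1}\dot\omega E=-{\rm i}n\mu\,\sigma\tau\iint f\,{\rm e}^{-2\theta\tau}\,{\rm d}x\,{\rm d}t.
\]
On the support of $f$, the difference $t-t_0$ has one sign and is bounded away from zero. So for real $\alpha\to1$ the function $\theta$ is real and of one sign there, with $|\theta|\ge ck^2$ for some $c>0$. Applying the right-hand side to a suitable eigenvector of $\tau$, we see that it grows at least like ${\rm e}^{2ck^2}$. This is a contradiction, so some $u_\delta|_\Omega$ is not a limit of global solutions.\qed

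\section{Examples}

For the seed $A=B=1$, the elementary solutions are those of \cite{dem21}:
\[
B_j=\frac{1+\beta_j{\rm e}^{2\theta_j}}{1-\beta_j{\rm e}^{2\theta_j}},\qquad A_j=\frac{1-\alpha_jB_j}{B_j-\alpha_j},\qquad
\theta_j=\frac{\alpha_jx}{\alpha_j^2-1}-\frac{\alpha_j\big(\alpha_j^2+1\big)t}{\big(\alpha_j^2-1\big)^2},
\]
with $\beta_j\in{\rm i}\R\cup\{\infty\}$. For $N=2,3$, formula \eqref{det} gives the two- and three-soliton solutions found there.

By Theorem~\ref{main}, the functions \eqref{det} approximate every smooth unimodular solution on the plane, on a strip, or on a domain shaped like one of the letters C, L or S. The parameters may be confined to an arbitrarily short interval, or to the integers $2,3,4,\dots$. They may not be confined to the squares $4,9,16,\dots$. On an annulus the approximation fails. It also fails on a domain shaped like the letter U, although that domain is simply connected.

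As a further example, prescribe any smooth imaginary values of $p$, $q$, $p_x$, $q_x$ on a segment $x=0$, $t_1\le t\le t_2$. Approximate them by polynomials. System \eqref{sys} can be solved for $p_{xx}$ and $q_{xx}$, so the Cauchy--Kovalevskaya theorem gives a unimodular solution on a thin rectangle around the segment. Theorem~\ref{main} then approximates the data by a multi-soliton, up to constants in $p$ and $q$. In particular, take the conserved density $\rho=p_xq_x$, which displays the soliton profiles in \cite{dem21}. At a fixed point $x$, the density of a suitable multi-soliton follows any given continuous real function of time on a bounded interval, to any accuracy.

\section{Conclusion}

The superposition formula derived from the lattice sine-Gordon equation generates, in the limit, every smooth unimodular solution of \eqref{sys} on every domain with connected horizontal slices. Neither the slice condition nor the M\"untz condition can be dropped.

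Some cases are not covered. We have not shown that the slice condition is necessary for unbounded, slit or punctured domains. Nor have we treated seeds that are smooth but not analytic, or parameter sets whose M\"untz series diverges only because they accumulate at $\alpha=1$. The proof gives no bound on the number of solitons needed for a given accuracy.

\end{document}
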